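\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Support theorem}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\begin{center}
\large{\textbf{Global Inversion of the X-ray Transform on a Symmetric Space of Compact Type}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The X-ray transform over the minimal closed geodesics of an irreducible
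symmetric space of compact type, other than a sphere, is inverted in
closed form with no restriction on the support of the function. More
generally, on any symmetric space of compact type the transform over the
translates of any one closed geodesic has a finite inversion formula
whenever it is injective. Modulo the kernel, inversion always costs
exactly half a derivative. The support conjecture of Klein, Thorbergsson
and Verh\'oczki is also proved.
\end{abstract}

\section{Introduction}

Let $M=U/K$ be a symmetric space of compact type and
$\gamma:\R/\Z\to M$ a closed geodesic. The X-ray transform over the
translates of $\gamma$ is
\begin{equation}\label{xray}
\hat f(u)=\int_0^1 f(u\cdot\gamma(t))\,dt,\qquad u\in U,\quad f\in C^\infty(M).
\end{equation}
On a sphere its kernel consists of the odd functions (Funk \cite{1}).

Suppose that $M$ is irreducible and simply connected and that $\gamma$ has
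minimal length. Helgason \cite[Corollary 3.3]{4d} inverted \eqref{xray}
explicitly for functions supported in a sufficiently small ball. Klein,
Thorbergsson and Verh\'oczki \cite{6}, extending cases due to Grinberg,
then proved injectivity on all of $C^\infty(M)$ when $M$ is not a sphere.
Their proof is by contradiction and gives no formula or estimate. They
also proved a support theorem in rank one and conjectured one in every
rank. In related work, Ilmavirta \cite{5} reconstructed functions on
compact groups from their integrals over \emph{all} closed geodesics, and
Grinberg and Jackson \cite{3} found the kernel of the transform over
maximal flat tori.

We prove the following.
\begin{enumerate}
\item In Helgason's setting, spheres excepted, every smooth $f$ is
recovered by one differentiation and two integrations
(Theorem~\ref{main}).
\item Simple connectivity can be dropped, at the price of a longer formula
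(Theorem~\ref{short}). Irreducibility and minimality can be dropped as
well: for arbitrary $M$ and $\gamma$, injectivity is equivalent to a finite
lattice condition, and then there is a finite inversion formula
(Theorem~\ref{general}).
\item For arbitrary $M$ and $\gamma$ the Sobolev estimate
$\|f\|_{s-1/2}\le C\|\hat f\|_s$ holds on the orthogonal complement of the
kernel, and $1/2$ is optimal (Corollary~\ref{sob}).
\item The conjecture of \cite{6} is true (\S\ref{supp}).
\end{enumerate}

Two earlier ideas are used in the inversion. In Euclidean space, Gelfand
and Graev \cite{2} obtained the Hilbert transform of $f$ along a line by
integrating a derivative of the X-ray transform; see \cite{7} for the use
of this in tomography. Lemma~\ref{GG} is a curved analogue. Secondly,
Grinberg and Jackson \cite[\S4]{3} used a relation equivalent to
\eqref{rec} below to determine which weights occur in a spherical vector.
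Our qualitative statements about the kernel can also be deduced from their
theorem. What is added here are the formulas and the estimates.

\section{Preliminaries}

For the structure theory see \cite[Ch.~VII]{4b}. Let $U$ be the identity
component of the isometry group of $M$, $K$ the isotropy group of a point
$o$, and $\fu=\fk+\fp$ the usual decomposition. Extend the metric on
$\fp=T_oM$ to an invariant inner product on $\fu$. Let $\fa\subset\fp$ be
maximal abelian, $r=\dim\fa$, $n=\dim M$, and $\Exp X=\exp X\cdot o$. Put
\[
\Gamma=\{X\in\fa:\Exp X=o\},\qquad
\Lambda=\{\mu\in\fa^*:\mu(\Gamma)\subset\Z\}.
\]
Then $\exp 2\Gamma=\{e\}$, and $d(o,\Exp X)=\operatorname{dist}(X,\Gamma)$
for $X\in\fa$.

We scale the restricted root system $\Sigma$ so that $\ad X$, $X\in\fa$,
acts on the root space of $\alpha$ by $\pi i\alpha(X)$. Let $H_\alpha$ be
the coroot, so that $\alpha(H_\alpha)=2$, let $s_\alpha$ be the reflection
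and $W$ the Weyl group. Let $\Delta=\{\alpha_1,\dots,\alpha_r\}$ be the
simple roots and $X_1,\dots,X_r$ the dual basis of $\fa$. Put $Q=\Z\Delta$
and $Q^+=\N\Delta$, where $0\in\N$. With this scaling $H_\alpha\in\Gamma$,
and $Q$ has finite index in $\Lambda$. After a translation any closed
geodesic is
\[
\gamma(t)=\Exp tH,\qquad 0\ne H\in\Gamma,\quad H\text{ dominant}.
\]

For each $\alpha\in\Sigma$ choose $Y_\alpha\in\fp$ and $Z_\alpha\in\fk$
such that, for $X\in\fa$,
\begin{equation}\label{br}
[Z_\alpha,X]=\tfrac12\alpha(X)Y_\alpha,\quad
[X,Y_\alpha]=2\pi^2\alpha(X)Z_\alpha,\quad
[Z_\alpha,Y_\alpha]=-H_\alpha .
\end{equation}
The vectors $H_\alpha,Y_\alpha,Z_\alpha$ span a subalgebra
$\fu_\alpha\cong\mathfrak{so}(3)$. Put $k_\alpha(\theta)=\exp\theta Z_\alpha$.
Then $k_\alpha(\pi)$ induces $s_\alpha$ on $\fa$.

We use the following theorem of Helgason (\cite{4a};
\cite[Ch.~VII, \S11]{4b}). Let $M$ be irreducible and simply connected,
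with highest root $\delta$ of multiplicity $m_\delta$. The minimal closed
geodesics are the translates of $\Exp tH_\delta$. If $\ell=|H_\delta|$ is
their length, the maximal sectional curvature is $(2\pi/\ell)^2$ and the
injectivity radius is $\ell/2$. The sum $\mathfrak s$ of $\R H_\delta$ and
the root space of $\delta$ in $\fp$ is tangent to a totally geodesic sphere
of dimension $m_\delta+1$ and of maximal curvature.

We also use the Cartan--Helgason theorem (\cite[Ch.~V, \S4]{4c}, \cite{8};
see also \cite[\S\S4--5]{3}). For any $M$, the spherical representations
$V_\lambda$ are indexed by the set $\Lambda^+$ of dominant elements of
$\Lambda$. If $v\in V_\lambda$ is a $K$-fixed unit vector and
$\mathcal E_\lambda$ is the space of functions
$u\cdot o\mapsto\langle uv,v'\rangle$, $v'\in V_\lambda$, then
$L^2(M)=\bigoplus\mathcal E_\lambda$. We have
\begin{equation}\label{wts}
v=\sum_{\mu\in\Sat(\lambda)}v_\mu,\qquad
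\exp X\cdot v_\mu=e^{2\pi i\mu(X)}v_\mu,\qquad v_\lambda\neq0,
\end{equation}
where $\Sat(\lambda)=(\lambda+Q)\cap\operatorname{conv}(W\lambda)$. The
Laplacian acts on $\mathcal E_\lambda$ by $-\kappa_\lambda$, and
$0\le\kappa_\lambda-4\pi^2|\lambda|^2\le C|\lambda|$.

\begin{lemma}\label{01}
Let $M$ be irreducible and not a sphere, and let $\gamma$ have minimal
length. Then $\alpha(H)\in\{0,1\}$ for all $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
The vector $H$ is a shortest nonzero element of $\Gamma$, and
$|H-H_\alpha|^2=|H|^2-(\alpha(H)-1)|H_\alpha|^2$. So $\alpha(H)\ge2$ forces
$H=H_\alpha$. The simple root $\alpha$ is then dominant, whence $r=1$.
Also $2\alpha\notin\Sigma$, since otherwise $H/2\in\Gamma$. Thus $M$ has
constant curvature $(2\pi/|H|)^2$ and its geodesics first close at length
$|H|$. It is therefore a sphere.
\end{proof}

\section{The inversion formula for minimal geodesics}

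Let $k(s)$, $0\le s\le1$, be a piecewise smooth path in $K$ with $k(0)=e$,
and put $H(s)=\Ad(k(s))H$. Call the path \emph{admissible} if
\[
(\ad H(s))^2H'(s)=-\pi^2H'(s).
\]
In Helgason's setting this means that the geodesic is turned in directions
in which the curvature operator has one quarter of its maximal eigenvalue.
For $\phi\in C^\infty(U)$ define
\[
I\phi(u)=\int_0^1\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\phi\bigl(u\exp(\varepsilon H'(s))\,k(s)\bigr)\,ds .
\]

\begin{lemma}\label{GG}
Let the path be admissible, and put
\[
F(s)=\pv\int_{-1/2}^{1/2}f(u\Exp tH(s))\cot\pi t\,dt .
\]
Then $I\hat f(u)=\pi\,(F(1)-F(0))$.
\end{lemma}

\begin{proof}
We may take $u=e$. Fix $s$ and let $Y(t)$ be the parallel field along
$\Exp tH(s)$ with $Y(0)=H'(s)$. The Jacobi field $\partial_s\Exp tH(s)$ has
initial value $0$ and initial derivative $H'(s)$. By admissibility it is
$\pi^{-1}\sin(\pi t)Y(t)$. The Killing field of $H'(s)\in\fp$ restricts to
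the Jacobi field with initial value $H'(s)$ and initial derivative $0$,
which is $\cos(\pi t)Y(t)$. Subtracting $f(o)$ from $f$ leaves $F$
unchanged and makes its integrand smooth. Hence
\[
\pi F'(s)=\int_{-1/2}^{1/2}df\bigl(\cos(\pi t)Y(t)\bigr)\,dt
=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\hat f\bigl(\exp(\varepsilon H'(s))k(s)\bigr).
\]
Now integrate in $s$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be irreducible, simply connected and not a sphere, and let $\gamma$
have minimal length. There is an admissible path with $H(1)=-H$. For any
such path, any $f\in C^\infty(M)$ and any $u\in U$,
\begin{equation}\label{inv}
f(u\cdot o)=\hat f(u)+\frac1{2\pi}\pv\int_{-1/2}^{1/2}
(I\hat f)(u\exp tH)\,\cot\pi t\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Here $H=H_\delta$. Write $s_\delta=s_{\beta_1}\cdots s_{\beta_N}$ with
$\beta_j\in\Delta$, and run successively through the arcs
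\[
k=k_{\beta_1}(\pi)\cdots k_{\beta_{j-1}}(\pi)\,k_{\beta_j}(\theta),
\qquad 0\le\theta\le\pi,\quad j=1,\dots,N.
\]
On the $j$th arc the derivative of $\Ad(k)H$ is
$\frac12\beta_j(H)\Ad(k)Y_{\beta_j}$. By \eqref{br} and Lemma~\ref{01} the
path is admissible, and it carries $H$ to $s_\delta H=-H$.

Let $g(t)=f(u\Exp tH)$ and
$\mathcal Hg(t)=\pv\int_{-1/2}^{1/2}g(t+\tau)\cot\pi\tau\,d\tau$. The
operator $\mathcal H$ multiplies $e^{2\pi imt}$ by
$i\operatorname{sgn}m$, so $g=\hat f(u)-\mathcal H^2g$. Apply
Lemma~\ref{GG} with $u\exp tH$ in place of $u$. Then
$F(0)=\mathcal Hg(t)$ and $F(1)=-\mathcal Hg(t)$, so
$(I\hat f)(u\exp tH)=-2\pi\mathcal Hg(t)$. This gives \eqref{inv}.
\end{proof}

\section{Arbitrary spaces and arbitrary closed geodesics}

We regard $f\in C^\infty(M)$ as a right $K$-invariant function on $U$. Let
$\rho$ denote right translation, and let $\fu$ act by left invariant vector
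fields. If $\phi\in C^\infty(U)$ is right invariant under $\exp\Gamma$, put
\[
\phi_\mu(u)=\int_{\fa/\Gamma}\phi(u\exp X)e^{-2\pi i\mu(X)}\,dX,\qquad
\phi_A=\sum_{\mu\in A}\phi_\mu
\]
for $\mu\in\Lambda$ and $A\subset\Lambda$, where $dX$ has total mass one.
The $\phi_\mu$ decrease rapidly in every $C^m$ norm, which justifies the
operations on series below. We have
\[
f=f_\Lambda,\qquad \hat f=f_{\{\mu:\ \mu(H)=0\}},\qquad \rho(k)f_A=f_{wA}
\]
whenever $k\in K$ induces $w\in W$. Define
\[
E_\alpha=Y_\alpha-2\pi iZ_\alpha,\qquad
B_\alpha=\frac{i}{4\pi}\int_0^\pi\rho(k_\alpha(\theta))E_\alpha\,d\theta .
\]

\begin{lemma}\label{string}
For $\mu,\nu\in\Lambda$ and $\alpha\in\Sigma$,
\begin{align}
4\pi i\,Z_\alpha f_\mu&=E_\alpha(f_{\mu-\alpha}-f_\mu),\label{rec}\\
B_\alpha f_\nu&=\sum_{j\ge1}\bigl(f_{\nu+j\alpha}-f_{s_\alpha(\nu+j\alpha)}\bigr).\label{B}
\end{align}
\end{lemma}

\begin{proof}
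By \eqref{br}, $[X,E_\alpha]=\pi i\alpha(X)E_\alpha$ for $X\in\fa$. Since
$Z_\alpha f=0$, we have $E_\alpha f=\bar E_\alpha f$. Therefore
\[
\bar E_\alpha\,\rho(\exp X)f=e^{2\pi i\alpha(X)}E_\alpha\,\rho(\exp X)f .
\]
Taking Fourier coefficients gives
$\bar E_\alpha f_\mu=E_\alpha f_{\mu-\alpha}$, which is \eqref{rec}. For
$\phi=\sum_{j\ge1}f_{\nu+j\alpha}$ the relations \eqref{rec} telescope to
$4\pi iZ_\alpha\phi=E_\alpha f_\nu$. Hence
$B_\alpha f_\nu=-\int_0^\pi\rho(k_\alpha(\theta))Z_\alpha\phi\,d\theta
=\phi-\rho(k_\alpha(\pi))\phi$.
\end{proof}

Let $X\in\mathbb Q\Gamma$ and $c\in\mathbb Q$. Choose an integer $m\ge1$
with $mX\in2\Gamma$ and $mc\in\Z$, and put
\[
\Pi(X,c)\phi=\frac12\phi-\frac12\pv\int_{-1/2}^{1/2}(1+i\cot\pi t)\,
e^{-2\pi imct}\rho(\exp tmX)\phi\,dt .
\]
This Riesz projection fixes $f_\mu$ if $\mu(X)>c$ and annihilates it
otherwise.

Suppose that $J\subset\Delta$ and that $\alpha(X)\in\{0,1\}$ for all
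$\alpha\in J$. Let $W_J$ be the group generated by the $s_\alpha$,
$\alpha\in J$. Choose $\beta_1,\dots,\beta_N\in J$ such that the products
$w_j=s_{\beta_1}\cdots s_{\beta_j}$, $0\le j\le N$, exhaust $W_J$;
repetitions are allowed. Put $n_j=k_{\beta_1}(\pi)\cdots k_{\beta_j}(\pi)$,
$\Pi_j^\pm=\Pi(\pm w_jX,\pm c)$ and
\begin{equation}\label{D}
D(J,X,c)=1+\sum_{\pm}\sum_{j=1}^N\beta_j(X)\,
\Pi_0^\pm\cdots\Pi_{j-1}^\pm\,\rho(n_{j-1})\,B_{\pm\beta_j}.
\end{equation}

\begin{lemma}\label{lift}
Let $A\subset\Lambda$ be a union of cosets of $\Z J$. Assume that every
$\mu\in A$ satisfies $\mu(X)\in c+\Z$ and
\begin{equation}\label{cross}
\min_{w\in W_J}\mu(wX)\le c\le\max_{w\in W_J}\mu(wX).
\end{equation}
Then $f_A=D(J,X,c)f_{A_0}$, where $A_0=\{\mu\in A:\mu(X)=c\}$.
\end{lemma}

\begin{proof}
Let $A_\pm=\{\mu\in A:\pm(\mu(X)-c)>0\}$ and let $\beta\in J$. If
$\beta(X)=1$, then $A_+$ is the disjoint union of the rays
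$\{\nu+j\beta:j\ge1\}$, $\nu\in A_0$. If $\beta(X)=0$, then
$s_\beta A_+=A_+$. So in both cases, by \eqref{B},
\[
\beta(X)B_\beta f_{A_0}=f_{A_+}-f_{s_\beta A_+}.
\]
Since $A$ is $W_J$-invariant, $f_{w_jA_+}=\Pi_j^+f_A$. Hence
\[
\beta_j(X)\rho(n_{j-1})B_{\beta_j}f_{A_0}=(\Pi_{j-1}^+-\Pi_j^+)f_A .
\]
The terms of \eqref{D} with the plus sign, applied to $f_{A_0}$, therefore
telescope to $\Pi_0^+f_A-\Pi_0^+\cdots\Pi_N^+f_A$. The first term is
$f_{A_+}$, and the second vanishes by \eqref{cross}. Replacing
$X,c,\beta_j$ by their negatives, we see that the terms with the minus sign
give $f_{A_-}$.
\end{proof}

\begin{theorem}\label{short}
Let $M$ be irreducible and not a sphere, with any fundamental group, and
let $\gamma$ be a closed geodesic of minimal length. Then
$f=D(\Delta,H,0)\hat f$ for all $f\in C^\infty(M)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{01}, and Lemma~\ref{lift} with $A=\Lambda$. Condition
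\eqref{cross} holds because $\sum_{w\in W}wH=0$.
\end{proof}

For the general case put
\[
D_{\nu,j}=D(\{\alpha_1,\dots,\alpha_j\},X_j,\nu(X_j)),\qquad
\nu\in\Lambda,\quad 1\le j\le r.
\]

\begin{theorem}\label{general}
Let $M$ be any symmetric space of compact type and $\gamma(t)=\Exp tH$ any
closed geodesic. The transform \eqref{xray} is injective if and only if
each of the finitely many cosets of $Q$ in $\Lambda$ has, among its
shortest vectors, one that vanishes on $H$. If $\mathcal N$ consists of one
such vector from each coset, then for all $f\in C^\infty(M)$
\begin{equation}\label{inv2}
f=\sum_{\nu\in\mathcal N}D_{\nu,r}\cdots D_{\nu,1}\,(\hat f)_\nu .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the condition fails for some coset, and let $\lambda$ be a
dominant shortest vector of it. Every element of $\Sat(\lambda)$ is again a
shortest vector of this coset, so none vanishes on $H$. By \eqref{wts},
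$\mathcal E_\lambda$ lies in the kernel.

Now suppose that the condition holds, and let $\nu\in\mathcal N$. Then
$(\hat f)_\nu=f_\nu$. Put $A^j=\nu+\Z\alpha_1+\dots+\Z\alpha_j$. It suffices
to prove $f_{A^j}=D_{\nu,j}f_{A^{j-1}}$. Since
$A^{j-1}=\{\mu\in A^j:\mu(X_j)=\nu(X_j)\}$, this follows from
Lemma~\ref{lift} with $J=\{\alpha_1,\dots,\alpha_j\}$, once \eqref{cross}
is checked.

Let $\mu\in A^j$. Moving $\mu$ by $W_J$, we may assume that
$\langle\mu,\alpha\rangle\ge0$ for $\alpha\in J$. Write
$\mu-\nu=\eta_+-\eta_-$, where $\eta_\pm\in\N J$ involve disjoint sets of
simple roots. Then $\langle\eta_+,\eta_-\rangle\le0$ and
$|\nu-\eta_-|\ge|\nu|$, so
\[
0\le\langle\mu,\eta_-\rangle\le\langle\nu,\eta_-\rangle-|\eta_-|^2
\le-\tfrac12|\eta_-|^2 .
\]
Hence $\eta_-=0$ and $\mu(X_j)\ge\nu(X_j)$. This is one half of
\eqref{cross}. The same argument applied to $-\mu,-\nu$ gives the other.
\end{proof}

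Formula \eqref{inv2} involves only finitely many differentiations and
integrations over circles and arcs.

\medskip\noindent\emph{Examples.} (a) If $M$ is an adjoint space, that is,
if $\Lambda=Q$, one may take $\mathcal N=\{0\}$. The translates of any
single closed geodesic then determine $f$. Moreover $f_0$ is the integral
of $f$ over the maximal flat tori, so $D_{0,r}\cdots D_{0,1}$ explicitly
inverts the transform whose injectivity was proved in \cite{3}.

(b) On $SU(m)$, the geodesic
$\operatorname{diag}(e^{2\pi ia_1t},\dots,e^{2\pi ia_mt})$ gives an
injective transform exactly when, for each $j=1,\dots,m-1$, some $j$ of the
integers $a_1,\dots,a_m$ have sum zero.

\section{The kernel and the loss of derivatives}

In this section $M$ and $\gamma$ are arbitrary. The letters $b,C$ denote
positive constants depending only on $M$ and $\gamma$, which may change
from line to line. In the notation of \eqref{wts}, put
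\[
p_\lambda(\mu)=\|v_\mu\|^2,\qquad
\sigma_\lambda=\sum_{\mu(H)=0}p_\lambda(\mu)
=\int_0^1\langle\exp tH\cdot v,v\rangle\,dt .
\]
Thus $p_\lambda$ is a $W$-invariant probability distribution on $\Lambda$.
The transform of $f=\langle uv,v'\rangle$ is $\langle uv^0,v'\rangle$, where
$v^0=\sum_{\mu(H)=0}v_\mu$, and
$\|v^0\|^2=\langle v^0,v\rangle=\sigma_\lambda$. Let
$\phi^\vee(u\cdot o)=\int_K\phi(uk)\,dk$ be the dual transform. With all
invariant measures of mass one, Schur orthogonality and the uniqueness of
the $K$-fixed line give
\begin{equation}\label{svd}
\|\hat f\|^2_{L^2(U)}=\sigma_\lambda\|f\|^2_{L^2(M)},\qquad
(\hat f)^\vee=\sigma_\lambda f\qquad(f\in\mathcal E_\lambda).
\end{equation}
The images of different $\mathcal E_\lambda$ are orthogonal.

\begin{theorem}\label{sv}
\textup{(i)} $\sigma_\lambda>0$ if and only if some element of
$\Sat(\lambda)$ vanishes on $H$.

\textup{(ii)} If $\sigma_\lambda>0$, then $\sigma_\lambda\ge b\,(1+|\lambda|)^{-1}$.

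\textup{(iii)} For infinitely many $\lambda$ one has
$0<\sigma_\lambda\le C(1+|\lambda|)^{-1}$.
\end{theorem}

Let $\|\cdot\|_s$ be the Sobolev norms defined by the bi-invariant
Laplacian on $U$. This operator acts by $-\kappa_\lambda$ both on
$\mathcal E_\lambda$ and on its image. So the theorem and \eqref{svd}
have the following consequence.

\begin{corollary}\label{sob}
The kernel of \eqref{xray} is the closed span of those
$\mathcal E_\lambda$ for which no element of $\Sat(\lambda)$ vanishes on
$H$. For $f$ orthogonal to the kernel and $s\in\R$,
\[
\|f\|_{s-1/2}\le C\|\hat f\|_s,\qquad
f=\sum_{\sigma_\lambda>0}\sigma_\lambda^{-1}
\operatorname{pr}_\lambda\bigl((\hat f)^\vee\bigr),
\]
where $\operatorname{pr}_\lambda$ is the projection onto
$\mathcal E_\lambda$. For no $M$ and $\gamma$ can $1/2$ be replaced by a
smaller number.
\end{corollary}

The proof of the theorem rests on three lemmas.

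\begin{lemma}\label{leg}
If $\nu\in\Lambda$, $\alpha\in\Sigma$ and $\langle\nu,\alpha\rangle\ge0$, then
\[
p_\lambda(\nu)\ge\tfrac12\,p_\lambda(\nu+\alpha),\qquad
p_\lambda(\nu)\ge\frac b{1+|\lambda|}\sum_{j\ge0}p_\lambda(\nu+j\alpha).
\]
\end{lemma}

\begin{proof}
Apply \eqref{rec} to the functions in $\mathcal E_\lambda$ and sum. It
follows that $Z_\alpha$ annihilates $y=\sum_{j\in\Z}v_{\nu+j\alpha}$, and
hence each $\fu_\alpha$-isotypic component of $y$. Thus $y=\sum_{l\ge0}y_l$,
where $y_l$ is zero or a zonal vector in a copy of the spherical harmonics
of degree $l$ on $S^2$. Consequently
\[
\langle\exp tH_\alpha\cdot y,y\rangle=\sum_l\|y_l\|^2P_l(\cos2\pi t).
\]
The Legendre polynomials have the classical expansion
\[
P_l(\cos\theta)=\sum_mq_l(m)e^{im\theta}
=\sum_{k=0}^la_ka_{l-k}\,e^{i(l-2k)\theta},\qquad a_k=4^{-k}\binom{2k}{k}.
\]
With $m=\nu(H_\alpha)\ge0$ we obtain
\begin{equation}\label{mix}
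p_\lambda(\nu+j\alpha)=\sum_l\|y_l\|^2\,q_l(m+2j).
\end{equation}
Since $q_l(l)>0$, only degrees $l\le|\lambda||H_\alpha|$ occur.

From $\frac12a_{k-1}\le a_k\le a_{k-1}$ we get $q_l(m)\ge\frac12q_l(m+2)$.
If $q_l(m+2j)\ne0$ for some $j\ge0$, then $m=l-2k$ with $0\le k\le l$. As
$a_k\ge\frac12(k+1)^{-1/2}$ and the $q_l$ sum to one, this gives
\[
q_l(m)\ge\frac1{4(l+1)}\ge\frac1{4(l+1)}\sum_{j\ge0}q_l(m+2j).
\]
Both assertions now follow from \eqref{mix}.
\end{proof}

\begin{lemma}\label{cone}
If $\nu\in\Lambda^+$, then
$p_\lambda(\nu)\ge b\,(1+|\lambda|)^{-r}\sum_{\eta\in Q^+}p_\lambda(\nu+\eta)$.
\end{lemma}

\begin{proof}
Write $\eta\in Q^+$ as a sum of as few positive roots as possible. Two
positive roots with negative inner product add up to a root. So the set $S$
of roots used has pairwise nonnegative inner products. Order $S$, and among
all expressions $\eta=\sum_{\beta\in S}n_\beta\beta$ with $n_\beta\in\N$
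take the lexicographically least.

Let $N$ be such that any $r+1$ roots satisfy a nontrivial integer relation
with coefficients at most $N$ in absolute value. At most $r$ of the
$n_\beta$ are $\ge N$, for otherwise adding or subtracting a relation would
give a smaller expression. Hence $Q^+$ is a finite union of sets
\[
\beta_1+\dots+\beta_m+\N\beta_1'+\dots+\N\beta_k',\qquad k\le r,
\]
in each of which all the roots are positive and have pairwise nonnegative
inner products.

The vector $\nu$ has nonnegative inner product with the roots of such a
set, and this persists when any of them are added to $\nu$. We may
therefore apply the first inequality of Lemma~\ref{leg} $m$ times and then
the second $k$ times. This bounds the sum of $p_\lambda(\nu+\eta)$ over the
set by $C(1+|\lambda|)^rp_\lambda(\nu)$. Now add these finitely many bounds.
\end{proof}

\begin{lemma}\label{bulk}
If $M$ is irreducible, there is $\epsilon>0$ such that
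$p_\lambda(\nu)\ge b\,(1+|\lambda|)^{-r}$ whenever $\nu\in\lambda+Q$ and
$|\nu|\le\epsilon|\lambda|$.
\end{lemma}

\begin{proof}
The quadratic form $X\mapsto\|Xv\|^2$ on $\fp$ is $K$-invariant and has
trace $\kappa_\lambda$, so it equals $\kappa_\lambda|X|^2/n$. Taking
$X\in\fa$ gives $\sum_\mu p_\lambda(\mu)|\mu|^2\ge|\lambda|^2/n$. Since
$|\mu|\le|\lambda|$ on the support, the $\mu$ with
$|\mu|^2\ge|\lambda|^2/(2n)$ carry mass at least $1/(2n)$. The dominant
ones among them carry mass at least $1/(2n|W|)$.

By irreducibility, $\mu(X_j)\ge b|\mu|$ for all dominant $\mu$ and all $j$.
We may assume that $\nu$ is dominant. If $\epsilon$ is small, each dominant
$\mu\in\lambda+Q$ with $|\mu|^2\ge|\lambda|^2/(2n)$ then lies in $\nu+Q^+$.
Now apply Lemma~\ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sv}]
(i) A dominant $\nu\in\Sat(\lambda)$ satisfies $\lambda\in\nu+Q^+$, and
$p_\lambda(\lambda)>0$. By Lemma~\ref{cone}, $p_\lambda$ is positive on all
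of $\Sat(\lambda)$, in agreement with \cite[\S4]{3}.

(ii) Decompose the universal cover of $M$ into irreducible factors, of
ranks $r_i$. Correspondingly $Q=\bigoplus Q_i$, $\lambda=(\lambda_i)$ and
$p_\lambda(\mu)=\prod_ip_{\lambda_i}(\mu_i)$. If (ii) fails, there is a
sequence of weights $\lambda$ with $\sigma_\lambda>0$ and
$(1+|\lambda|)\sigma_\lambda\to0$. Pass to a subsequence along which each
class $\lambda_i+Q_i$ is constant, $|\lambda_i|\to\infty$ for $i$ in a
nonempty set $T$, and $\lambda_i$ is constant for $i\notin T$. For the
first member of this subsequence choose $\nu\in\Sat(\lambda)$ with
$\nu(H)=0$, and keep $\nu$ fixed.

Let $\epsilon$ serve in Lemma~\ref{bulk} for all factors. There are at
least $b\prod_{i\in T}|\lambda_i|^{r_i}$ points
$\eta\in\bigoplus_{i\in T}Q_i$ with
$|\eta_i|\le\epsilon|\lambda_i|/4$ for all $i$. On them the integer
$\eta(H)$ takes at most $C|\lambda|$ values. Take the most frequent value,
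and subtract one point with this value from all the others. We obtain at
least $b|\lambda|^{-1}\prod_{i\in T}|\lambda_i|^{r_i}$ points $\eta$ with
$\eta(H)=0$ and $|\eta_i|\le\epsilon|\lambda_i|/2$.

Far out in the sequence, Lemma~\ref{bulk} applies to $\nu_i+\eta_i$ for
$i\in T$. For $i\notin T$, $p_{\lambda_i}(\nu_i)$ is a fixed positive
number. So each of these points satisfies
$p_\lambda(\nu+\eta)\ge b'\prod_{i\in T}|\lambda_i|^{-r_i}$, with $b'>0$
constant along the sequence. Summing over them, we find that
$|\lambda|\sigma_\lambda$ stays away from zero, a contradiction.

(iii) Let $d_\lambda=\dim V_\lambda$. The heat kernel of $M$ satisfies the
standard bound $h_\tau(o,x)\le C\tau^{-n/2}e^{-d(o,x)^2/(5\tau)}$ for
$0<\tau\le1$. Since $\gamma$ passes through $o$ finitely often, with
nonzero speed,
\[
\sum_\lambda d_\lambda e^{-\tau\kappa_\lambda}\sigma_\lambda
=\int_0^1h_\tau(o,\gamma(t))\,dt\le C\tau^{-(n-1)/2}.
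\]
With $\tau=R^{-2}$ this gives
$\sum_{|\lambda|\le R}d_\lambda\sigma_\lambda\le CR^{n-1}$. The weights
$\lambda\in\Lambda^+\cap Q$ have $0\in\Sat(\lambda)$, so
$\sigma_\lambda>0$. They are the spherical weights of the adjoint space of
$M$. By Weyl's law on that space, the sum of $d_\lambda$ over those with
$R/2\le|\lambda|\le R$ is at least $bR^n$ for large $R$. One of them
therefore has $\sigma_\lambda\le C/R$.
\end{proof}

\section{The support theorem}\label{supp}

Let $M$ again be irreducible, simply connected and not a sphere, and let
$\ell$ be the length of its minimal closed geodesics. In \cite[\S5]{6} the
following statement is conjectured for all radii below some positive number
depending on $M$.

\begin{theorem*}
Let $B\subset M$ be a closed ball of radius $R\le\ell/16$, and let
$f\in C^\infty(M)$ have integral zero over every minimal closed geodesic
disjoint from $B$. Then $f=0$ outside $B$.
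\end{theorem*}

For a longest root $\beta$, the surface
$S_\beta=\Exp(\R H_\beta+\R Y_\beta)$ is a totally geodesic $2$-sphere. It
is an orbit of $\exp\fu_\beta$, and its great circles are minimal closed
geodesics. We call the translates of such surfaces \emph{Helgason
$2$-spheres}. The first lemma is an infinitesimal form of the argument of
\cite[\S\S3--4]{6}.

\begin{lemma}\label{loc}
Under the hypotheses of the theorem, $f$ vanishes on every Helgason
$2$-sphere $S$ disjoint from $B$.
\end{lemma}

\begin{proof}
It is enough to show that $df=0$ at each point of $S$, for then $f$ is
constant on $S$ and has integral zero over its great circles. After a
translation the point is $o$ and $S=S_\beta$. Put $a=\exp\frac12H_\beta$.
For $u$ near $e$ the sphere $uS$ misses $B$, so Funk's theorem gives
\[
f(u\cdot o)+f(ua\cdot o)=0 .
\]
By Lemma~\ref{01} and conjugacy there is a root $\alpha$ with
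$\alpha(H_\beta)=1$. By \eqref{br}, $\Ad(a^{-1})Y_\alpha=-2\pi Z_\alpha$,
so $\exp\varepsilon Y_\alpha$ fixes $a\cdot o$. Taking
$u=k\exp\varepsilon Y_\alpha$, we find that $df_o(\Ad(k)Y_\alpha)=0$ for
$k\in K$ near $e$. As $K$ is connected, this holds for all $k$ by
analyticity. Since $K$ acts irreducibly on $\fp$, we get $df_o=0$.
\end{proof}

\begin{lemma}\label{perp}
For each $V\in\fp$, some Helgason $2$-sphere through $o$ is perpendicular
to $V$.
\end{lemma}

\begin{proof}
Let $E=\R H_\delta+\R Y_\delta$, and let $Z'$ be the orthogonal projection
of $Z_\delta$ on $[\fk,\fk]$. We claim that $\ad Z'$ preserves $E$ and is
nonzero on it.

If $m_\delta\ge2$, then $Z_\delta$ lies in the semisimple algebra
$[\mathfrak s,\mathfrak s]\cong\mathfrak{so}(m_\delta+1)$. So
$Z'=Z_\delta$, and the claim is clear. Let $m_\delta=1$. The elements
$2\pi Z_\delta$ and $H_\delta$ are conjugate in $\fu_\delta$, and $\delta$
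is the only root with the value $2$ on $H_\delta$. Hence the kernel of
$(\ad Z_\delta)^2+1$ in $\fu$ has dimension $2$, and so equals $E$. As $Z'$
commutes with $Z_\delta$, it preserves $E$. If $Z'=0$, then $Z_\delta$ is
central in $\fk$, so $E$ is $K$-invariant and $M=S^2$, which is excluded.
Finally $\langle[Z',H_\delta],Y_\delta\rangle=4\pi^2|Z'|^2\ne0$. This
proves the claim.

The function
$z(k)=\langle V,\Ad(k)H_\delta\rangle+i\langle V,\Ad(k)Y_\delta\rangle$
thus satisfies $z(\exp\theta Z')=e^{i\omega\theta}z(e)$ for some real
$\omega\ne0$. If $z$ had no zero on $K$, it would have a continuous
logarithm on the simply connected group with Lie algebra $[\fk,\fk]$. This
group is compact, but the logarithm would be unbounded on $\exp\R Z'$. So
$z(k)=0$ for some $k$, and $kS_\delta$ is the required sphere.
\end{proof}

\begin{proof}[Proof of the support theorem]
In rank one the assertion is proved in \cite[Theorem 1.2]{6}, for all
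$R<\ell/2$. Let $r\ge2$, let $o$ be the center of $B$, and let $x\notin B$.
We may assume that $x=\Exp X$ with $X\in\fa$. By Lemma~\ref{loc} it is
enough to find a Helgason $2$-sphere through $x$ that misses $B$.

Take two nonproportional longest roots $\beta,\beta'$. The sphere
$\exp X\cdot S_\beta$ contains $x$. It equals $\exp X'\cdot S_\beta$, where
$X'$ is the projection of $X$ on $\ker\beta$. So it is swept out by the
circle $\Exp(X+\R H_\beta)$ under the rotations $k_\beta(\theta)$, which
preserve $B$. The same holds for $\beta'$. We are therefore done unless $B$
contains points
\[
\Exp(X+tH_\beta),\qquad \Exp(X+t'H_{\beta'}),\qquad |t|,|t'|\le\tfrac12 .
\]
In that case $V=tH_\beta-t'H_{\beta'}$ lies within $2R\le\ell/8$ of a point
of $\Gamma$. Since $|\langle H_\beta,H_{\beta'}\rangle|\le\ell^2/2$,
\[
\ell\min(|t|,|t'|)\le|V|\le\tfrac{\sqrt3}2\,\ell .
\]
As $\frac{\sqrt3}2+\frac18<1$, that point of $\Gamma$ is $0$. Hence
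$|V|\le2R$, and
\[
d(o,x)\le R+\ell\min(|t|,|t'|)\le3R<\ell/4 .
\]

By the bounds on the curvature and the injectivity radius, the open ball of
radius $\ell/4$ about $o$ is strongly convex, and $d(o,\cdot)^2$ is convex
on it. By Lemma~\ref{perp} there is a Helgason $2$-sphere $S$ through $x$
perpendicular to the segment from $o$ to $x$. Suppose that $y\in S\cap B$.
A shortest great circle arc of $S$ from $x$ to $y$ has length at most
$\ell/2$. It is therefore minimizing in $M$ and stays in the convex ball.
Along it $d(o,\cdot)^2$ is convex, with derivative zero at $x$. Thus
$d(o,y)\ge d(o,x)>R$, a contradiction. So $S$ misses $B$.
\end{proof}

\noindent\emph{Remark.} The constant $1/16$ is not claimed to be best
possible. However, no constant larger than $1/\sqrt{12}$ works for all $M$.
In $SU(3)$ the central element $x=e^{2\pi i/3}\,\mathrm{Id}$ has distance
$\ell/\sqrt3$ from the identity, while the midpoint of every minimal closed
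geodesic starting at $x$ has distance $\ell/\sqrt{12}$. If
$\ell/\sqrt{12}<R<\ell/\sqrt3$, a nonzero function supported close to $x$
is therefore a counterexample. In particular the theorem can fail below the
injectivity radius, a possibility raised in \cite{6}.

\end{document}
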